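\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Higgs}{\mathcal{M}_{\mathrm{Dol}}}
\newcommand{\Loc}{\mathcal{M}_{\mathrm{dR}}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\Yt}{\widetilde{Y}}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\GL}{GL}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}

\begin{document}

\title{Flat connections and Higgs bundles\\ in positive characteristic: a short proof}
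\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Groechenig's theorem that, for a tame orbicurve in positive characteristic, the stacks of flat connections and of Higgs bundles become isomorphic over an \'etale covering of the Hitchin base, and that so do their semistable loci. The isomorphism is given by a line bundle with connection on the Frobenius pullback of the spectral curve. We obtain this line bundle as the tensor product of two deformations of the trivial one. This single step replaces both Tsen's theorem and the degree computations on singular spectral curves.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and an integer $n\geq 1$. Let $X$ be a smooth \emph{orbicurve} over $k$: a connected, smooth, proper, tame Deligne--Mumford stack of dimension $1$ which is generically a scheme. We write $F\colon X\to X'$ for the relative Frobenius morphism.

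Two moduli stacks map to the affine space $\A'=\bigoplus_{i=1}^n H^0(X',\Omega_{X'}^{\otimes i})$. The first is the stack $\Higgs(X')$ of rank $n$ Higgs bundles $(E,\theta)$ on $X'$, and the map takes the characteristic polynomial of $\theta$. The second is the stack $\Loc(X)$ of rank $n$ bundles with flat connection $(M,\nabla)$ on $X$. Here the map, due to Laszlo--Pauly \cite{LP}, takes the characteristic polynomial of the $p$-curvature. The purpose of this note is to give a short proof of the following result, \cite[Thm.~1.1]{Gro}.

\begin{thm}[Groechenig]\label{thm:main}
There are an \'etale covering $\{U_i\to\A'\}$ and isomorphisms of $U_i$-stacks
$$U_i\times_{\A'}\Higgs(X')\;\cong\; U_i\times_{\A'}\Loc(X)$$
which multiply degrees by $p$ and identify the semistable loci, as well as the stable loci.
\end{thm}

There is no restriction on $p$, $n$, the genus or the spectral curve. At orbifold points, slopes are formed with the usual rational-valued degree. Remark~\ref{rmk:degree} explains why the statement has to be read this way.

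The original proof builds on Bezrukavnikov--Braverman \cite{BB}. It splits the Azumaya algebra of differential operators on spectral curves, by extending Tsen's theorem to families of singular, non-reduced orbicurves. Chen--Zhu \cite{CZ} gave a proof for reductive groups, which for $\GL_n$ assumes $p>n$. They describe splittings as abelian local systems with prescribed $p$-curvature, and establish their existence by a cohomological argument.

An arbitrary splitting does not respect semistability, so this part of the theorem has needed a second argument. The one in \cite{Gro} contains an error. It was corrected by de Cataldo--Groechenig--Zhang \cite{dCGZ} for curves of genus at least $2$, using \emph{very good splittings} and Riemann--Roch computations on the components of spectral curves. Herrero--Zhang \cite{HZ} treat reductive groups by means of component groups of Picard stacks and $\Theta$-stability. Recently Shen \cite{Shen} proved a parabolic version, in which very good splittings are obtained from arbitrary ones by correcting the multidegree.

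Our proof produces suitable splittings directly. Consider line bundles with connection on the Frobenius pullback of a spectral curve. Their $p$-curvatures lie in a vector space $W$, and a splitting is one whose $p$-curvature is the tautological form $\lambda\in W$. The $p$-curvature map is smooth, so a connected versal deformation of the trivial connection realises a non-empty open subset $O\subset W$. Since $W$ is irreducible,
$$O+O=W.$$
As $p$-curvatures add under tensor product, \emph{some tensor product of two deformations of the trivial connection is a splitting}. Twisting by a deformation of the trivial line bundle changes no degrees, so this splitting respects semistability. The argument uses no Azumaya algebras or Brauer groups, and nothing about the components or singularities of spectral curves.

Several ingredients are known, and we reprove them in the generality needed. The functor of Proposition~\ref{prop:equivalence} and the smoothness in Proposition~\ref{prop:smooth} are the $\GL_n$ versions of \cite[Thm.~3.12 and Lemma~3.7]{CZ}; the description of splittings by line bundles goes back to Ogus--Vologodsky \cite{OV}. That one should ask the line bundle to lie in the identity component of the Picard stack is the insight of \cite{dCGZ}, used also in \cite{HZ}. The identity $O+O=W$ is a familiar fact about connected algebraic groups \cite[I.1.3]{Borel}. Our contribution is the proof of Theorem~\ref{thm:existence}, which deduces the existence of such splittings from smoothness alone.

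\section{Connections in positive characteristic}

This section fixes notation and states the standard results we use.

\subsection{Orbicurves and families}\label{ssec:orbi}

Sheaves, and the word ``locally'', refer to the \'etale topology. For a $k$-scheme $S$ we put $X_S=X\times S$ and $X'_S=X'\times S$. We keep the letter $F$ for $F\times\mathrm{id}_S$, and write $\Omega$ and $\Omega'$ for the sheaves of differentials of $X_S$ and $X'_S$ relative to $S$.

If $V\to X$ is an \'etale chart, then $V=X\times_{X'}V'$. Hence $F$ is finite locally free of degree $p$, and \'etale local facts about the Frobenius of a smooth curve hold for $X$. We omit $F_*$ from the notation, and so regard $\Oo_{X'_S}$ as a subring of $\Oo_{X_S}$.

The coarse space of $X$ is a smooth projective curve. Cover it by two affine open subsets, let $X_1,X_2\subset X$ be their preimages, and put $X_{12}=X_1\cap X_2$. By tameness, quasi-coherent sheaves have no higher direct images on the coarse space (see \cite{AOV}). Together with the Mayer--Vietoris sequence, this gives the following.

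\begin{lemma}\label{lemma:vanishing}
For $S$ affine, a quasi-coherent sheaf on $X_S$ or $X'_S$ has no higher cohomology over $X_1$, $X_2$ and $X_{12}$, and its global $H^2$ vanishes.
\end{lemma}

Let $m$ be a common multiple of the orders of the stabilisers of $X$. For a vector bundle $E$, or a family of them, $(\det E)^{\otimes m}$ descends to the coarse curve. The \emph{degree} of $E$ is $1/m$ times the degree of the descended line bundle. Thus $\deg$ is locally constant in families, and $\deg F^*E=p\deg E$.

Put $\mu=\deg/\rk$. A Higgs bundle or connection $E$ over an algebraically closed field is \emph{semistable} if $\mu(E_1)\leq\mu(E)$ for every invariant subsheaf $E_1$ with $0<\rk E_1<\rk E$. It is \emph{stable} if these inequalities are strict. For families the conditions are imposed on geometric fibres.

We need four general facts about families.

\begin{thm}\label{thm:general}
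Let $S$ be a scheme. Let $Z\to S$ be a proper, flat, finitely presented algebraic stack, and let $T\to S$ be a smooth, finitely presented scheme.
\begin{enumerate}
\item[(a)] The stack of line bundles on $Z/S$ is algebraic and locally of finite presentation over $S$ \cite[Thm.~1.2]{HR}.
\item[(b)] For vector bundles $E_1,E_2$ on $Z$, the functor $S_1\mapsto\Hom(E_{1,S_1},E_{2,S_1})$ is represented by an affine $S$-scheme of finite presentation \cite[Thm.~D]{Hall}.
\item[(c)] The map $T\to S$ has a section over an \'etale neighbourhood of each point of its image \cite[17.16.3]{EGA}.
\item[(d)] If $e$ is a section of $T\to S$, then the union over $s\in S$ of the connected components of $e(s)$ in the fibres $T_s$ is open in $T$ \cite[15.6.5]{EGA}.
\end{enumerate}
\end{thm}

\subsection{The $p$-curvature}

All connections are relative to $S$. They are automatically flat, since $\dim X=1$. In local formulas, $t$ is an \'etale coordinate on $X$, $t'$ is the corresponding coordinate on $X'$, and $\partial=d/dt$. The $p$-curvature of a quasi-coherent sheaf with connection $(M,\nabla)$ is the $\Oo_{X_S}$-linear map
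$$\psi_\nabla=\nabla_\partial^{\,p}\otimes dt'\colon M\to M\otimes F^*\Omega',$$
which does not depend on $t$ \cite[\S5]{Katz}. For a quasi-coherent sheaf $N$ on $X'_S$, the pullback $F^*N=N\otimes\Oo_{X_S}$ carries the connection $d=1\otimes d$.

\begin{thm}[Cartier; see {\cite[Thms.~5.1 and 7.2]{Katz}}]\label{thm:cartier}\
\begin{enumerate}
\item[(a)] The functor $N\mapsto(F^*N,d)$ is an equivalence from quasi-coherent sheaves on $X'_S$ to quasi-coherent sheaves on $X_S$ with a connection of $p$-curvature zero.
\item[(b)] For every such $N$ there is an exact sequence of quasi-coherent $\Oo_{X'_S}$-modules
$$0\to N\to F^*N\xrightarrow{\,d\,}F^*N\otimes\Omega\xrightarrow{\,C\,}N\otimes\Omega'\to0,\qquad C(f\,dt)=-\partial^{p-1}(f)\,dt'.$$
\end{enumerate}
\end{thm}

Part (b) is usually stated for $N=\Oo_{X'_S}$. It is then an exact sequence of vector bundles, so it stays exact when tensored with any $N$.

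We recall why $\Loc(X)$ maps to $\A'$ \cite[Prop.~3.2]{LP}. In a local frame write $\nabla_\partial=\partial+A$, and let $P$ be the matrix of $\nabla_\partial^{\,p}$. These operators commute, so $\partial P=[P,A]$. Since the adjugate of $y-P$ commutes with $P$, we get
$$\partial\det(y-P)=-\tr\bigl(\adj(y-P)\,[P,A]\bigr)=0.$$
Hence the characteristic polynomial of $\psi_\nabla$ is the pullback of a unique point of $\A'(S)$.

\section{Comparing connections and Higgs bundles}

\subsection{Connections on spectral curves}\label{ssec:spectral}

Let $a\in\A'(S)$, and let $Y\subset T^*X'\times S$ be its spectral curve \cite{BNR}. We work with the direct image $B$ of $\Oo_Y$ on $X'_S$, and with the tautological form $\lambda\in H^0(X'_S,B\otimes\Omega')$. Locally $a$ is a monic polynomial of degree $n$, and
$$B=\Oo_{X'_S}[y]/(a(y)),\qquad\lambda=y\,dt'.$$
Letting $\lambda$ act as the Higgs field identifies $\QCoh(B)$ with the category of quasi-coherent Higgs sheaves $(E,\theta)$ on $X'_S$ such that $a(\theta)=0$.

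Put $\Bt=F^*B$. This is the algebra of functions on $\Yt=X_S\times_{X'_S}Y$. As $\Yt$ is finite over $X_S$, line bundles on $\Yt$ are the same as $\Bt$-modules which are isomorphic to $\Bt$ locally on $X_S$. We call such modules \emph{invertible}.

\begin{defi}
A \emph{$B$-connection} is a quasi-coherent $\Bt$-module $M$ with a connection $\nabla\colon M\to M\otimes\Omega$ which is $B$-linear. Equivalently, $\nabla(bs)=b\nabla s+s\otimes db$ for local sections $b$ of $\Bt$ and $s$ of $M$. For $w\in H^0(X'_S,B\otimes\Omega')$, we denote by $\Conn(w)$ the category of $B$-connections whose $p$-curvature is multiplication by $w$.
\end{defi}

\begin{lemma}\label{lemma:formal}\
\begin{enumerate}
\item[(a)] The functor $E\mapsto(F^*E,d)$ is an equivalence $\QCoh(B)\cong\Conn(0)$.
\item[(b)] Forgetting the $\Bt$-module structure identifies $\Conn(\lambda)$ with the category of quasi-coherent sheaves with connection on $X_S$ such that $a(\psi_\nabla)=0$.
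\item[(c)] The tensor product over $\Bt$ maps $\Conn(w_1)\times\Conn(w_2)$ to $\Conn(w_1+w_2)$.
\item[(d)] An invertible $B$-connection $L$ lies in $\Conn(w)$ for a unique $w$, which we denote by $\psi(L)$. Its dual satisfies $\psi(L^{-1})=-\psi(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The equivalence of Theorem~\ref{thm:cartier}(a) is local and $\Oo_{X'_S}$-linear. It therefore matches actions of $B$ on $E$ with horizontal actions of $B$ on $F^*E$.

(b) On an object of $\Conn(\lambda)$ the function $y$ acts as $\nabla_\partial^{\,p}$, so $a(\psi_\nabla)=0$. Conversely, if $a(\psi_\nabla)=0$, this rule defines a $\Bt$-module structure. The operator $\nabla_\partial^{\,p}$ commutes with $\nabla_\partial$ and with all horizontal maps, so these are $B$-linear.

(c) The Leibniz formula in characteristic $p$ gives $\nabla_\partial^{\,p}(s_1\otimes s_2)=\nabla_\partial^{\,p}s_1\otimes s_2+s_1\otimes\nabla_\partial^{\,p}s_2$.

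(d) The operator $\nabla_\partial^{\,p}$ on $L$ is $\Bt$-linear, so it is multiplication by a section $b$ of $\Bt$. We have $\partial b=[\nabla_\partial,\nabla_\partial^{\,p}]=0$, so $b$ lies in $B$. The last assertion follows from (c), since $L\otimes_{\Bt}L^{-1}\cong(\Bt,d)$.
\end{proof}

\begin{defi}\label{defi:splitting}
A \emph{splitting} over $S$ is an invertible $B$-connection $L$ with $\psi(L)=\lambda$. It is \emph{neutral} if, for every geometric point $s$ of $S$, the line bundles $L_s$ and $\Oo_{\Yt_s}$ are members of one family of line bundles on $\Yt_s$, parametrised by a connected scheme of finite type over $s$.
\end{defi}

Such an $L$ is a splitting of the Azumaya algebra considered in \cite{Gro}, and for curves neutrality is the condition of being very good in \cite[\S3.3]{dCGZ}. We use neither fact.

\subsection{Existence of neutral splittings}

As an $\Oo_{X'_S}$-module, $B$ is $\bigoplus_{i=0}^{n-1}(\Omega')^{\otimes(-i)}$, independently of $a$. Hence pairs $(a,w)$ with $w\in H^0(X'_S,B\otimes\Omega')$ are the $S$-points of $\A'\times W$, where $W$ is the vector space
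$$W=\bigoplus_{i=0}^{n-1}H^0\bigl(X',\Omega_{X'}^{\otimes(1-i)}\bigr),$$
regarded as a scheme. The tautological form is a morphism $\lambda\colon\A'\to W$.

Let $\Gc$ be the stack whose $S$-points consist of a point $a\in\A'(S)$ and an invertible $B$-connection $L$ for the algebra $B$ attached to $a$.

\begin{prop}\label{prop:smooth}
The stack $\Gc$ is algebraic, and the morphism $\Gc\to\A'\times W$ given by $(a,L)\mapsto(a,\psi(L))$ is smooth.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:general}(a), invertible $\Bt$-modules form an algebraic stack, locally of finite presentation over $\A'$. A $B$-connection on a given $L$ is a map $\nabla\colon L\to L\otimes\Omega$ of vector bundles on $X'_S$ for which the map of vector bundles
$$\Bt\otimes_{\Oo_{X'_S}}L\to L\otimes\Omega,\qquad b\otimes s\mapsto\nabla(bs)-b\nabla s-s\otimes db$$
vanishes. By Theorem~\ref{thm:general}(b), these connections form an affine $S$-scheme of finite presentation. So $\Gc$ is algebraic and locally of finite presentation.

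It remains to check the infinitesimal lifting criterion. Let $S=\Spec R$, let $I\subset R$ be an ideal with $I^2=0$, and let $(a,w)\in(\A'\times W)(R)$. Suppose that $(L_0,\nabla_0)$ is an invertible $B$-connection over $R/I$ with $p$-curvature $w$ modulo $I$. We must lift it to one over $R$ with $p$-curvature $w$.

\emph{Lifting over $X_1$ and $X_2$.} The obstruction to lifting $L_0$ lies in $H^2(X_S,I\Bt)$, which is zero by Lemma~\ref{lemma:vanishing}. Choose a lift $L$. Locally $\nabla_0$ has the form $d+f_0\,dt$, so its lifts to a $B$-connection on $L$ exist locally and form a torsor under $I\Bt\otimes\Omega$. By Lemma~\ref{lemma:vanishing} there is a lift $\nabla_i$ over $X_i$, for $i=1,2$.

\emph{Correcting the $p$-curvature.} Let $\nabla$ be a local lift and $\eta=f\,dt$ a section of $I\Bt\otimes\Omega$. Using $I^2=0$ and $\binom{p-1}{j}\equiv(-1)^j \pmod p$, we find
$$(\nabla_\partial+f)^p-\nabla_\partial^{\,p}=\sum_{j=0}^{p-1}\nabla_\partial^{\,j}\,f\,\nabla_\partial^{\,p-1-j}=\ad(\nabla_\partial)^{p-1}(f)=\partial^{p-1}(f).$$
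In other words,
\begin{equation}\label{eqn:variation}
\psi(\nabla+\eta)=\psi(\nabla)-C(\eta).
\end{equation}
As $F$ is flat, $F^*(IB)=I\Bt$. So Theorem~\ref{thm:cartier}(b) gives an exact sequence
\begin{equation}\label{eqn:sequence}
I\Bt\xrightarrow{\,d\,}I\Bt\otimes\Omega\xrightarrow{\,C\,}IB\otimes\Omega'\to0.
\end{equation}
By Lemma~\ref{lemma:vanishing} it remains exact on sections over $X_1$, $X_2$ and $X_{12}$. Over $X_i$ we can therefore write $\psi(\nabla_i)-w=C(\eta_i)$. After replacing $\nabla_i$ by $\nabla_i+\eta_i$, we have $\psi(\nabla_i)=w$.

\emph{Gluing.} Over $X_{12}$, formula \eqref{eqn:variation} now gives $C(\nabla_1-\nabla_2)=0$. By \eqref{eqn:sequence}, $\nabla_1-\nabla_2=dh$ for a section $h$ of $I\Bt$. Since $h\,dh=0$, we have
$$\nabla_2\bigl((1+h)s\bigr)=(1+h)\nabla_1s.$$
Thus $1+h$ is an isomorphism $(L,\nabla_1)\to(L,\nabla_2)$ over $X_{12}$, and it is the identity modulo $I$. Gluing along it gives the required lift.
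\end{proof}

We come to the main step.

\begin{thm}\label{thm:existence}
Every point $a\in\A'(k)$ has an \'etale neighbourhood over which there is a neutral splitting.
\end{thm}

\begin{proof}
The trivial connection $(\Bt,d)$ is a section of $\Gc\to\A'$. Choose a smooth morphism $T_0\to\Gc$ from an affine scheme whose image contains the trivial connection over $a$. By Theorem~\ref{thm:general}(c), applied to a chart of $\A'\times_{\Gc}T_0$, the trivial section lifts to $T_0$ over an affine \'etale neighbourhood $(U,u)$ of $a$. Put $T=T_0\times_{\A'}U$, and let $N$ be the invertible $B$-connection over $T$ classified by $T\to\Gc$. Then:
\begin{enumerate}
\item[(i)] the morphism $T\to U\times W$ given by the $p$-curvature of $N$ is smooth, by Proposition~\ref{prop:smooth};
\item[(ii)] the morphism $T\to U$ has a section $e$ such that $e^*N$ is trivial.
\end{enumerate}
In particular $T\to U$ is smooth. Replace $T$ by the open subscheme given by Theorem~\ref{thm:general}(d). A connected scheme with a rational point is geometrically connected, so now also:
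\begin{enumerate}
\item[(iii)] the geometric fibres of $T\to U$ are connected.
\end{enumerate}

Over $T\times_UT$ consider $L=\mathrm{pr}_1^*N\otimes_{\Bt}\mathrm{pr}_2^*N$. By Lemma~\ref{lemma:formal}(c), its $p$-curvature is given by the composite
$$T\times_UT\longrightarrow U\times W\times W\xrightarrow{\ +\ }U\times W,$$
which is smooth by (i). Let $Z\subset T\times_UT$ be the preimage of the graph of $\lambda$. Then $Z$ is smooth over $U$, and $L|_Z$ is a splitting. It is neutral, because every geometric fibre of $T\times_UT\to U$ is connected and contains the point $(e,e)$, at which $L$ is trivial.

We claim that the fibre $Z_u$ is non-empty. By (i) and (ii), the image $O$ of $T_u\to W$ is open and non-empty. Since $W$ is irreducible, $O$ meets $\lambda(a)-O$. Hence there are $x_1,x_2\in T_u(k)$ with
$$\psi(N_{x_1})+\psi(N_{x_2})=\lambda(a),$$
that is, $(x_1,x_2)\in Z_u$. By Theorem~\ref{thm:general}(c), the map $Z\to U$ has a section over an \'etale neighbourhood of $u$. The pullback of $L$ along this section is a neutral splitting.
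\end{proof}

\subsection{The isomorphism of moduli stacks}

\begin{prop}\label{prop:equivalence}
Let $a\in\A'(S)$ and let $L$ be a splitting over $S$. Then
$$\Phi_L\colon\QCoh(B)\to\Conn(\lambda),\qquad E\mapsto F^*E\otimes_{\Bt}L$$
is an equivalence of categories. The sheaf $E$ is a vector bundle of rank $r$ on $X'_S$ if and only if $\Phi_L(E)$ is a vector bundle of rank $r$ on $X_S$. Moreover, $\Phi_L$ induces an isomorphism of $S$-stacks
$$S\times_{\A'}\Higgs(X')\cong S\times_{\A'}\Loc(X).$$
\end{prop}

\begin{proof}
By Lemma~\ref{lemma:formal}, $F^*$ is an equivalence $\QCoh(B)\to\Conn(0)$. By the same lemma, tensoring with $L$ is an equivalence $\Conn(0)\to\Conn(\lambda)$, whose inverse is tensoring with $L^{-1}$.

Locally on $X_S$ we have $L\cong\Bt$, and hence $\Phi_L(E)\cong F^*E$ as $\Bt$-modules. Since $F$ is faithfully flat, the assertion on vector bundles follows. The form $\lambda$ acts as the $p$-curvature on $\Phi_L(E)$ and as $F^*\theta$ on $F^*E$. So when $E$ is a vector bundle, these two operators have the same characteristic polynomial.

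By the Cayley--Hamilton theorem, every rank $n$ Higgs bundle with characteristic polynomial $a$ lies in $\QCoh(B)$. Likewise, by Lemma~\ref{lemma:formal}(b), every rank $n$ connection with characteristic polynomial $a$ lies in $\Conn(\lambda)$. Thus $\Phi_L$ is an equivalence between the groupoids of $S$-points of the two stacks. The same argument applies over every $S$-scheme, and the formula for $\Phi_L$ commutes with base change.
\end{proof}

\subsection{Slopes}

\begin{lemma}\label{lemma:slopes}
Let $S$ be the spectrum of an algebraically closed field, let $a\in\A'(S)$, and let $L$ be a neutral splitting over $S$. If $E\in\QCoh(B)$ is a vector bundle on $X'_S$, of any rank, then $\deg\Phi_L(E)=p\deg E$. The Higgs bundle $E$ is semistable, or stable, if and only if the connection $\Phi_L(E)$ is.
\end{lemma}

\begin{proof}
Let $(L_x)$ be a connected family of invertible $\Bt$-modules containing $L$ and $\Bt$. The sheaves $F^*E\otimes_{\Bt}L_x$ form a family of vector bundles on $X_S$, since this family is locally isomorphic to the constant family $F^*E$. Its degree is constant, so
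$$\deg\Phi_L(E)=\deg F^*E=p\deg E.$$

The subobjects of $E$ in $\QCoh(B)$ are its $\theta$-invariant subsheaves. By Lemma~\ref{lemma:formal}(b), the subobjects of $\Phi_L(E)$ in $\Conn(\lambda)$ are its $\nabla$-invariant subsheaves. The equivalence $\Phi_L$ puts these in bijection. They are all vector bundles, being torsion-free coherent sheaves on a smooth orbicurve. Hence the bijection preserves ranks and multiplies slopes by $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:existence} there is an \'etale covering $\{U_i\to\A'\}$ with a neutral splitting $L_i$ over each $U_i$. Proposition~\ref{prop:equivalence} gives the isomorphisms $\Phi_{L_i}$. Lemma~\ref{lemma:slopes}, applied at geometric points, shows that they multiply degrees by $p$ and identify the semistable loci and the stable loci.
\end{proof}

The functors $\Phi_{L_i}$ are linear over the base, so they respect scalar automorphisms. The theorem therefore also holds for the $\mathbb{G}_m$-rigidified semistable and stable stacks used in \cite{Gro}.

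\begin{rmk}\label{rmk:degree}
In \cite[\S3.6]{Gro} degrees are computed as $\deg_\chi E=\chi(E)-\rk(E)\chi(\Oo)$. This equals $\deg E$ when $X$ is a scheme. In the presence of orbifold points the two differ, and the semistable statement can fail if slopes are formed with $\deg_\chi$.

For example, take $p$ odd, $n=2$ and $X=\mathbb{P}(1,2)$. Then $\Omega_X=\Oo(-3)$, so $\A'=\Spec k$, and $\deg_\chi\Oo(i)=\lfloor i/2\rfloor$. The Higgs bundle $(\Oo\oplus\Oo(1),0)$ is $\deg_\chi$-semistable, and its automorphism group has dimension $3$.

On the other side, every rank $2$ bundle on $X$ has the form $\Oo(i)\oplus\Oo(j)$ with $i\geq j$ \cite{MT}. A connection on it induces a connection on each summand, whose $p$-curvature lies in $H^0(\Oo(-3p))=0$. By Cartier descent, $p$ divides $i$ and $j$. The summand $\Oo(i)$ is invariant, since $\Hom(\Oo(i),\Oo(j-3))=0$. As $p\geq3$, $\deg_\chi$-semistability forces $i=j$. The connection is then unique, and its automorphism group is $\GL_2$, of dimension $4$. So the two $\deg_\chi$-semistable stacks are not isomorphic.
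\end{rmk}

\end{document}
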